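\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem*{notation*}{Notation}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}

\begin{document}

\title{The Inverse Problem for the Kahn-Saks Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kahn-Saks numbers $N_k(x,y)$ count the linear extensions of a finite
poset in which $y$ comes $k$ places after $x$. They are log-concave in $k$,
and the equality cases were determined by Van Handel, Yan, and Zeng. We ask
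what else is true of these numbers. For one pair of elements, we show that
the known restrictions are complete, except when the sequence begins by
doubling: every other rational sequence that they allow is realized exactly
by a poset, up to shift and scale. For several pairs, we show that no
effective complete list of restrictions exists. There is no algorithm that
decides whether a \emph{quadratic} inequality between Kahn-Saks numbers holds
for all posets. This is so even for a fixed number of distinguished elements,
for $k\le 3$, and for posets of width two.
\end{abstract}

\maketitle

\section{Introduction}

An inequality between counting numbers gives a necessary condition for a list
of numbers to arise from the objects being counted. The corresponding inverse
problem asks for conditions that are also sufficient. For the two classical
sources of log-concave sequences, the answer is as simple as it could be.
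Shephard \cite{She60} showed that the Alexandrov-Fenchel inequality is the
only constraint on the mixed volumes of two convex bodies, and Huh
\cite{Huh12} proved an analogue, up to scale, for the multidegrees of
subvarieties of a product of two projective spaces.

The log-concave sequences that Stanley \cite{Sta81} and Kahn and Saks
\cite{KS84} attached to posets are mixed volumes of very special polytopes,
and they obey further laws. The study of their extremals in
\cite{SvH23,vHYZ24} showed that almost all geometric progressions are
forbidden. There are also relations between the sequences attached to
different elements of the same poset. Such additional information drives the
work on balanced pairs, from \cite{KS84} and \cite{BFT95} to the recent
computer-assisted work on the $\frac13$--$\frac23$ conjecture \cite{Agu26}.
It is therefore natural to ask for a complete list of these laws, or at least
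for a method that generates them.

The aim of this paper is to show that this question has opposite answers for
one pair of elements and for several. The extremal theorem of Van Handel,
Yan, and Zeng \cite{vHYZ24} has an exact converse, apart from one exceptional
family. In contrast, the joint behavior of finitely many pairs encodes
arithmetic, so that even the quadratic inequalities between them cannot be
listed.

\subsection{Main results}

All posets are finite. A linear extension of a poset $P$ is an
order-preserving bijection $f:P\to\{1,\ldots,|P|\}$, and $e(P)$ is the number
of linear extensions. For distinct $x,y\in P$ and $k\ge1$, let $N_k(x,y)$ be
the number of linear extensions with $f(y)-f(x)=k$, and set
$$
	p_k(x,y):=\frac{N_k(x,y)}{e(P)}.
$$

\begin{notation*}
The symbols $\PP$ and $\EE$ refer to a uniformly random linear extension. We
write $z\parallel z'$ for incomparable elements, $P\sqcup Q$ for the disjoint
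union, and $P\oplus Q$ for the ordinal sum, in which all of $P$ lies below
all of $Q$. The chain with $n$ elements is $C_n$. We say that a poset has
\emph{width two} if it is a union of two chains.
\end{notation*}

Our starting point is the following theorem. The inequality is due to Kahn
and Saks \cite[Theorem 2.5]{KS84}. The other assertions can be found in
\cite[Lemma 1.2, Theorems 1.3 and 1.6, and \S1.2.1]{vHYZ24}.

\begin{thm}[Kahn-Saks inequality and its extremals]
\label{thm:ks}
The sequence $N_k=N_k(x,y)$ has no internal zeros, and
$N_k^2\ge N_{k-1}N_{k+1}$ for $k\ge2$. If equality holds and $N_k>0$, then
either $N_{k-1}=N_k=N_{k+1}$, or $N_j=2^{j-1}N_1$ for all $1\le j\le k+1$.
\end{thm}

Call a positive sequence $a_0,\ldots,a_d$ a \emph{shape} if it is
proportional to the sequence of all nonzero terms $N_k(x,y)$ for some
$P,x,y$. Our first result is a converse to Theorem~\ref{thm:ks}.

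\begin{thm}[Shapes]
\label{thm:shape}
Let $a_0,\ldots,a_d$ be positive rational numbers that do not begin with
three terms in the ratio $1:2:4$. The following are equivalent:
\begin{enumerate}[leftmargin=*,itemsep=\topsep,label=\alph*.]
\item $a_0,\ldots,a_d$ is a shape.
\item For $0<i<d$ we have $a_i^2\ge a_{i-1}a_{i+1}$, with equality only if
$a_{i-1}=a_i=a_{i+1}$.
\end{enumerate}
When these hold, $x$ can be chosen to be the least element of $P$.
\end{thm}

When $x$ is the least element, $N_k(x,y)$ is Stanley's sequence of rank
counts for $y$ in $P\setminus\{x\}$, and doubling cannot occur
\cite[\S15]{SvH23}. Thus condition (b) characterizes the shapes of Stanley's
sequences without any exception. Another consequence is that log-concavity
implies every homogeneous inequality that is invariant under shifts of the
index.

\begin{cor}
\label{cor:shift}
A homogeneous polynomial $q$ satisfies $q(N_k,\ldots,N_{k+d})\ge0$ for all
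$P,x,y,k$ if and only if it is nonnegative on all nonnegative log-concave
sequences without internal zeros. For rational $q$, this property is
decidable.
\end{cor}

We now turn to several pairs. We will use only the three numbers that occur
in the first Kahn-Saks inequality $N_2^2\ge N_1N_3$.

\begin{defn}
An \emph{$m$-marked poset} is a poset with distinct elements
$z_1,\ldots,z_m$. Its \emph{profile} is the vector
$$
	\mathbf p=\big(p_k(z_i,z_j):i\ne j,\ k=1,2,3\big)\in\mathbb R^{3m(m-1)}.
$$
A polynomial $q$ is \emph{valid} if $q(\mathbf p)\ge0$ for every $m$-marked
poset.
\end{defn}

A valid polynomial of degree at most two is the same thing as a homogeneous
quadratic inequality between $e(P)$ and the numbers $N_k(z_i,z_j)$, $k\le3$.
The following is the main result of this paper.

\begin{thm}[Undecidability]
\label{thm:undec}
There is an integer $m$ such that no algorithm decides whether a quadratic
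polynomial on $\mathbb R^{3m(m-1)}$ with rational coefficients is valid. The
same is true if validity is required only for posets of width two.
\end{thm}

The degree is optimal. Indeed, the profile of a poset is the average of the
profiles of its linear extensions, regarded as chains, and every profile of a
chain is attained by one with at most $4m$ elements. Hence the validity of a
linear inequality is a finite check.

The proof of Theorem \ref{thm:undec} also yields the following.

\begin{cor}
\label{cor:undec}
For the same $m$, the following hold.
\begin{enumerate}[leftmargin=*,itemsep=\topsep,label=\alph*.]
\item Neither the cone of valid polynomials of degree at most two, nor the
closure of the set of profiles, is semialgebraic.
\item No computable function of a rational quadratic polynomial $q$ bounds
the size of the smallest counterexample to $q\ge0$, when there is one.
\item If ZFC is consistent, some valid rational quadratic polynomial cannot
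be proved to be valid in ZFC.
\item No algorithm decides, given a valid rational quadratic polynomial $q$,
whether $q(\mathbf p)=0$ for some marked poset with $N_3(z_1,z_2)>0$.
\end{enumerate}
\end{cor}

\subsection{Discussion}

\subsubsection{Exact and approximate shapes}

By Theorem \ref{thm:shape}, every finite geometric progression is a limit of
shapes. Thus $1,3,9$ is not a shape, while $1,3,9-\varepsilon$ is a shape for
every rational $0<\varepsilon<9$. This is why Theorem \ref{thm:shape} must be
an exact statement: the restrictions found in \cite{vHYZ24} disappear on
passing to the closure of the set of shapes.

The theorem does not classify the shapes that begin by doubling. These obey
further constraints.

\begin{example}
Suppose that $N_3=2N_2=4N_1>0$. By \cite[Theorem 1.6 and \S2]{vHYZ24},
$P\setminus\{x,y\}$ splits into a lower part $P_-$ and an upper part $P_+$,
and $N_1=e(P_-)e(P_+)$. Moreover, suppose a linear extension of $P_-$ ends
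with $u',u$ and one of $P_+$ begins with $v,v'$. Then $u,u'\parallel x$,
$v,v'\parallel y$, and $u\parallel v$. Each of the words $u'uv$, $u'vu$,
$uvv'$, $vuv'$ can therefore be placed between $x$ and $y$, so that
$N_4\ge4N_1$. In particular, $1,2,4,3$ is not a shape.
\end{example}

The freedom to shift the index is also needed. At a fixed position there are
additional inequalities, such as the one conjectured by Chan and Pak and
proved by Virtanen \cite{Vir26} for Stanley's sequences.

\subsubsection{Limits of general mechanisms}

The inequalities in this area have been proved by mixed volumes, by
correlation inequalities, by the combinatorial atlas, and, in width two, by
lattice path injections; see \cite{CPsurvey,CPP23}. Some natural families of
quadratic inequalities have been classified completely, notably the
universal correlations between order events \cite{Win83,Bri85}. Theorem
\ref{thm:undec} shows that no method with checkable certificates can produce
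all quadratic inequalities between Kahn-Saks numbers. Corollary
\ref{cor:undec}(d) places a similar limit on the theory of their nontrivial
extremals.

The closest negative result that we know for linear extensions is due to
Chan and Pak \cite{CP24}. They proved that deciding whether a \emph{given}
poset attains equality in the generalized Stanley inequality is not in the
polynomial hierarchy, unless the hierarchy collapses. Our input is instead
the inequality, and the quantifier ranges over all posets. The model for a
result of this kind is the theorem of Hatami and Norin \cite{HN11} on graph
homomorphism densities. From that work we take the general plan of locating
integers on the boundary of a feasible region, and penalizing departures
from them.

Our proof uses rank differences in an essential way. It says nothing about
inequalities that involve only the relative order of the marked elements. We
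have not tried to minimize $m$.

\subsubsection{Where the integers come from}

The profile records nothing directly about the unmarked elements, which may
be arbitrarily numerous and arbitrarily related. However, suppose that two
marked elements are adjacent with probability close to one. Then other
elements rarely pass them, and nearby the poset behaves like an ordinal sum.
Between two such barriers, further linear conditions on the profile force a
marked pair to move freely. Its probability of touching a barrier is then
close to $2/n$, where $n$ is the number of elements between the barriers.
Neighboring summands are independent, which yields multiplication.

As $n$ is unbounded, these conditions must be imposed with an accuracy that
is a high power of $1/n$, and this must be done by one inequality of degree
two. The Kahn-Saks inequality itself provides the means. It implies
$p_3\le(1-p_1)^2$, and a few auxiliary pairs let us iterate this squaring.

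\subsection{Organization of this paper}

Section \ref{sec:shape} proves Theorem \ref{thm:shape} and Corollary
\ref{cor:shift}. Section \ref{sec:local} shows how to read local structure
from the profile. Section \ref{sec:encode} encodes Diophantine equations by
linear conditions on the profile. Section \ref{sec:proof} proves that this
encoding is stable, and deduces Theorem \ref{thm:undec} and Corollary
\ref{cor:undec}.

\section{Realizing shapes}
\label{sec:shape}

\subsection{Prescribing one probability}

For positive integers $a,b$, let $S(a,b)$ be the number of times that the
smaller number must be subtracted from the larger until the two are equal.
The following construction is essentially that of Kravitz and Sah
\cite{KS21}; see also \cite{CPcf}.

\begin{lem}
\label{lem:cf}
There is a poset $G$ of width two with $S(a,b)+2$ elements and a maximal
element $z$ that comes last with probability $a/(a+b)$.
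\end{lem}

\begin{proof}
We construct $G$ as a union of two chains whose top elements $z,z'$ are
distinct and maximal, with $e(G\setminus\{z\}):e(G\setminus\{z'\})=a:b$. This
suffices, as $e(G)=e(G\setminus\{z\})+e(G\setminus\{z'\})$.

For $a=b$, take an antichain of size two. Given $G$ for $(a,b)$, form $G'$ by
adding an element $w$ above all of $G\setminus\{z\}$. The maximal elements of
$G'$ are $z,w$, and we have $e(G'\setminus\{z\})=e(G\setminus\{z\})$ and
$e(G'\setminus\{w\})=e(G)$. Thus $G'$ realizes $(a,a+b)$. The pair $(a+b,b)$
is obtained symmetrically, and the result follows by induction on $S(a,b)$.
\end{proof}

A theorem of Yao and Knuth \cite{YK75} on the average length of the
subtractive Euclidean algorithm gives
\begin{equation}
\label{eq:yk}
	\sum_{a=1}^{D-1}S(a,D-a)=O(D\log^2D).
\end{equation}

\subsection{Prescribing a sequence of ratios}

\begin{prop}
\label{prop:ratios}
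Let $\rho_1>\cdots>\rho_r>1$ be rational. There is a poset
$A\cup\{c_1<\cdots<c_r\}$, with no element of $A$ above any $c_i$, such that
the subposets $T_i=A\cup\{c_1,\ldots,c_i\}$ satisfy
$e(T_i)=\rho_i\,e(T_{i-1})$ for $1\le i\le r$.
\end{prop}

\begin{proof}
We first describe the poset and then choose its parameters. For
$1\le i\le r$, let $G_i$ be a poset with $g_i$ elements and a maximal element
$z_i$ that comes last with probability $\theta_i$. Put
$$
	A_i=G_i\sqcup C_{h_i},\qquad
	A=A_1\sqcup\cdots\sqcup A_r\sqcup C_{h_{r+1}},\qquad M=|A|.
$$
Let $B_i=A_1\cup\cdots\cup A_i\cup\{c_1,\ldots,c_{i-1}\}$ and $b_i=|B_i|$.
We add $c_1,\ldots,c_r$ in turn, placing $c_i$ above exactly the elements of
$B_i\setminus\{z_i\}$.

There are no relations between $G_i$ and the rest of $B_i$, so $z_i$ comes
last in $B_i$ with probability $\theta_ig_i/b_i$. The element $c_i$ can be
inserted in a linear extension of $B_i$ in two ways if $z_i$ is last, and in
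one way otherwise. There are also no relations between $B_i\cup\{c_i\}$ and
the rest of $T_i$. Counting shuffles gives
\begin{equation}
\label{eq:ratio}
	\frac{e(T_i)}{e(T_{i-1})}
	=\frac{\binom{M+i}{b_i+1}}{\binom{M+i-1}{b_i}}\,
	\frac{e(B_i\cup\{c_i\})}{e(B_i)}
	=\frac{M+i}{b_i+1}\Big(1+\frac{\theta_ig_i}{b_i}\Big).
\end{equation}

Now set $\pi_0=0$, $\pi_i=1/\rho_i$, and $\pi_{r+1}=1$. Fix an integer $K$
with $\pi_i-\pi_{i-1}\ge4/K$ for $1\le i\le r+1$, and let $M$ be large.
Implicit constants may depend on $K$ and $\rho_1,\ldots,\rho_r$. We will take
$$
	b_i=Kg_i,\qquad
	\theta_i=K\Big(\frac{\rho_i(Kg_i+1)}{M+i}-1\Big),
$$
which makes \eqref{eq:ratio} equal to $\rho_i$. The condition $0<\theta_i<1$
reads
\begin{equation}
\label{eq:range}
	\pi_i(M+i)<Kg_i+1<\big(1+\tfrac1K\big)\pi_i(M+i).
\end{equation}
It holds for at least $cM$ integers $g_i$, each of size at least $cM$, where
$c>0$ is a constant. These choices give distinct fractions $\theta_i$ with a
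common denominator $O(M)$. By \eqref{eq:yk}, for at least one choice the
poset of Lemma \ref{lem:cf} that realizes $\theta_i$ has $O(\log^2M)$
elements, which is fewer than $g_i$. Adding a chain below this poset does not
change $\theta_i$, and gives $G_i$ with exactly $g_i$ elements.

The prescribed values of $b_i$ and $M$ are obtained by setting $b_0=-1$ and
$$
	h_i=b_i-b_{i-1}-1-g_i\quad(1\le i\le r),\qquad h_{r+1}=M+r-1-b_r.
$$
By \eqref{eq:range}, we have $\pi_iM-1\le b_i\le(\pi_i+\frac1K)M+O(1)$ and
$g_i\le\frac2KM+O(1)$. Hence every $h_i$ is at least $M/K-O(1)$, which is
positive for large $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
The implication (a)$\Rightarrow$(b) follows from Theorem \ref{thm:ks}.

Assume (b), and let $\rho_i=a_i/a_{i-1}$. These ratios are nonincreasing, and
only the value $1$ can be repeated. Apply Proposition \ref{prop:ratios} to
the ratios that exceed $1$ (taking $A=\varnothing$ if there are none), and
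continue the chain by elements that lie above everything before them. This
gives an order on $A\cup\{c_1<\cdots<c_d\}$ such that
$$
	\frac{e(A\cup\{c_1,\ldots,c_i\})}{e(A\cup\{c_1,\ldots,c_{i-1}\})}
	=\max(\rho_i,1)\qquad(1\le i\le d).
$$
The dual construction, applied to $1/\rho_d,1/\rho_{d-1},\ldots$, gives an
order on $\{c_1<\cdots<c_d\}\cup A'$, with no element of $A'$ below any
$c_i$, such that
$$
	\frac{e(\{c_{i+1},\ldots,c_d\}\cup A')}{e(\{c_i,\ldots,c_d\}\cup A')}
	=\min(\rho_i,1)\qquad(1\le i\le d).
$$
Glue the two posets along the chain. Add an element $y$ with $A<y<A'$, and a
least element $x$. Both posets retain their induced orders, and the elements
incomparable to $y$ are exactly $c_1,\ldots,c_d$. Therefore
$$
	N_{|A|+i+1}(x,y)=e(A\cup\{c_1,\ldots,c_i\})\,
	e(\{c_{i+1},\ldots,c_d\}\cup A')\qquad(0\le i\le d),
$$
and all other terms vanish. The consecutive ratios are
$\rho_1,\ldots,\rho_d$.
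\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:shift}]
One direction follows from Theorem \ref{thm:ks}. For the other, Theorem
\ref{thm:shape} and homogeneity show that $q\ge0$ on positive, rational,
strictly log-concave sequences. These are dense among the nonnegative
log-concave sequences without internal zeros: continue the positive part in
both directions by geometric sequences of ratio $\varepsilon$, multiply the
$i$th term by $(1-\varepsilon)^{i^2}$, and approximate by rationals.
Decidability follows from Tarski's decision procedure for real closed fields.
\end{proof}

\section{Local structure}
\label{sec:local}

In this section $P$ is arbitrary. We begin with three simple properties of a
single pair.

\begin{lem}
\label{lem:pair}
Let $x,y\in P$ be distinct, and write $p_k=p_k(x,y)$.
\begin{enumerate}[leftmargin=*,itemsep=\topsep,label=\alph*.]
\item If $p_1(x,y)>p_1(y,x)$, then $x<y$.
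\item If $x<y$ and $p_1>0$, then $\EE[f(y)-f(x)]\le1/p_1$.
\item $p_3\le(1-p_1)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
If $x>y$, then $p_1(x,y)=0$. If $x\parallel y$, then exchanging $x$ and $y$
when they are adjacent shows that $p_1(x,y)=p_1(y,x)$. This proves (a).

For (b), Theorem \ref{thm:ks} gives $p_1p_{k+j}\le p_kp_{1+j}$ for $k\ge1$
and $j\ge0$. Summing over $j$ yields $p_1\PP[f(y)-f(x)\ge k]\le p_k$. Now sum
over $k$.

For (c), let $\tau=1-p_1$, so that $p_2+p_3\le\tau$. By Theorem \ref{thm:ks},
\[
	p_3=p_1p_3+\tau p_3\le p_2^2+\tau p_3\le\tau(p_2+p_3)\le\tau^2.
	\qedhere
\]
\end{proof}

Next we show that an interval guarded by two almost surely adjacent pairs is
almost surely contiguous. For $u<v$, let $\mathcal G(u,v)$ be the event that
the elements placed strictly between $u$ and $v$ are exactly those of the
open interval $\{z\in P:u<z<v\}$.

\begin{lem}
\label{lem:split}
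Let $u'<u<v<v'$, and suppose that $p_1(u',u)\ge1-\eta$ and
$p_1(v,v')\ge1-\eta$. Then for every integer $L\ge1$,
$$
	1-\PP[\mathcal G(u,v)]\le\frac{\EE[f(v)-f(u)]}{L}+2L\eta.
$$
\end{lem}

\begin{proof}
Let $\mathcal A_j$ be the event that the first element after $u$ that is
incomparable to $u$ exists and has rank $f(u)+j$. Call this element $w$.
Every element placed between $u$ and $w$ lies above $u$ in $P$, and so it
cannot lie below $w$. We may therefore move $w$ to the position immediately
before $u$, keeping the order of the other elements. For fixed $j$ this map
is injective. In its image, the element before $u$ is incomparable to $u$, so
it is not $u'$. Hence $\PP[\mathcal A_j]\le\eta$.

It follows that, with probability at least $1-L\eta$, no element incomparable
to $u$ occurs in the $L$ positions after $u$. By duality, the same holds for
$v$ and the $L$ positions before it.

If $\mathcal G(u,v)$ fails, then some element placed between $u$ and $v$ is
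incomparable to $u$ or to $v$. So either one of these two exceptional events
occurs, or $f(v)-f(u)>L$. Markov's inequality completes the proof.
\end{proof}

\section{Encoding arithmetic}
\label{sec:encode}

\subsection{A normal form}

\begin{lem}
\label{lem:normal}
There is a finite system of equations $\Sigma_\lambda$ in integer unknowns
$n_1,\ldots,n_r\ge2$, with an integer parameter $\lambda\ge2$, such that each
equation has one of the forms
\begin{equation}
\label{eq:forms}
	n_j=2,\qquad n_j=\lambda,\qquad n_j=n_i,\qquad
	n_j=n_i-1,\qquad n_j=n_in_{i+1},
\end{equation}
and such that the set of $\lambda$ for which $\Sigma_\lambda$ is solvable is
not computable.
\end{lem}

\begin{proof}
The Davis-Putnam-Robinson-Matiyasevich theorem \cite{Mat93} states that every
computably enumerable set of natural numbers is Diophantine. Apply it to a
set that is not computable, shift the unknowns, and separate the positive and
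negative terms. We obtain polynomials $F,G$ with nonnegative integer
coefficients such that the set of $\lambda\ge2$ for which
$F(\lambda,\mathbf n)=G(\lambda,\mathbf n)$ has a solution in integers
$\ge2$ is not computable.

After replacing $F,G$ by $2F+2,2G+2$, both sides are built from $2$,
$\lambda$, and the unknowns by addition and multiplication. Introduce an
unknown for every intermediate value. Next, eliminate addition by the
identity of Robinson \cite{Rob49}: for $c>0$,
$$
	a+b=c\quad\Longleftrightarrow\quad(ac+1)(bc+1)=c^2(ab+1)+1.
$$
Again introduce an unknown for every intermediate value. All these values are
at least $2$. Finally, for each product, copy its factors into two new
unknowns with consecutive indices.
\end{proof}

\subsection{The linear conditions}

Fix the system of Lemma \ref{lem:normal}. We use the marked elements
$$
	v_0,\qquad u_i,x_i,y_i,v_i\quad(1\le i\le r),\qquad u_{r+1},\qquad
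	s_j,t_j\quad(0\le j\le4).
$$
Define the following affine functions of the profile:
\begin{gather*}
	\tau_j=1-p_1(s_j,t_j),\qquad
	\alpha_i=\tfrac12p_1(u_i,x_i),\\
	\beta_i=\tfrac12\big(p_1(u_i,x_i)+p_2(u_i,y_i)\big),\qquad
	\gamma_i=\tfrac14p_3(y_i,x_{i+1})\quad(i<r).
\end{gather*}
The last three are meant to equal $1/n_i$, $1/(n_i-1)$, and
$1/(n_in_{i+1})$.

\begin{defn}
\label{defn:cond}
We impose the following conditions.
\begin{enumerate}[leftmargin=*,itemsep=\topsep,label=(C\arabic*)]
\item $200\tau_0\le1$, and $2\tau_{j+1}\le p_3(s_j,t_j)$ for $0\le j\le3$.
\item $p_1(v_{i-1},u_i)\ge1$ for $1\le i\le r+1$.
\item For $1\le i\le r$, each of $p_1(u_i,x_i)$, $p_1(x_i,y_i)$,
$p_1(y_i,v_i)$, $p_2(u_i,y_i)$, $p_2(x_i,v_i)$ is at least $\tau_0$, and
each of $p_1(x_i,u_i)$, $p_1(y_i,x_i)$, $p_1(v_i,y_i)$ is at most $0$.
\item For every equation of $\Sigma_\lambda$, according to its form in
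\eqref{eq:forms},
$$
	\alpha_j=\tfrac12,\qquad\alpha_j=\tfrac1\lambda,\qquad
	\alpha_j=\alpha_i,\qquad\alpha_j=\beta_i,\qquad\alpha_j=\gamma_i.
$$
\end{enumerate}
\end{defn}

Regard each equation as two inequalities, and in each inequality subtract the
smaller side from the larger. This puts the conditions in the form
$\ell_1\ge0,\ldots,\ell_H\ge0$, where the $\ell_h$ are affine functions with
rational coefficients. Each $\ell_h$ is at most $1$ on every profile, and $H$
does not depend on $\lambda$.

We introduce two further marked elements $w_h,w_h'$ for each $h$, and define
\begin{equation}
\label{eq:q}
	q_\lambda=\sum_{h=1}^H\big(\ell_h-p_1(w_h,w_h')\big)^2-p_3(s_4,t_4).
\end{equation}
The total number of marked elements is $m=4r+12+2H$. We number them so that
$(z_1,z_2)=(s_4,t_4)$.

\subsection{From a solution to a poset}

\begin{prop}
\label{prop:complete}
If $\Sigma_\lambda$ is solvable, there is a marked poset of width two for
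which the sum in \eqref{eq:q} vanishes and $p_3(s_4,t_4)>0$. In particular,
$q_\lambda$ is not valid.
\end{prop}

\begin{proof}
In an ordinal sum, the summands are ordered uniformly and independently.
Given a solution, let $Q_i=\{x_i<y_i\}\sqcup C_{n_i-2}$, and start with
$$
	v_0\oplus u_1\oplus Q_1\oplus v_1\oplus u_2\oplus Q_2\oplus\cdots
	\oplus Q_r\oplus v_r\oplus u_{r+1}.
$$
The positions of $x_i,y_i$ within $Q_i$ form a uniformly random two-element
subset of $\{1,\ldots,n_i\}$. Therefore
\begin{gather*}
	p_1(u_i,x_i)=p_1(x_i,y_i)=p_1(y_i,v_i)=\frac2{n_i},\\
	p_2(u_i,y_i)=p_2(x_i,v_i)=\frac2{n_i(n_i-1)},\qquad
	p_3(y_i,x_{i+1})=\frac4{n_in_{i+1}}.
\end{gather*}
Thus $\alpha_i,\beta_i,\gamma_i$ have their intended values. Conditions (C2)
and (C4) hold, and (C3) holds once $\tau_0$ is small enough.

For $0\le j\le4$, append the summand $C_{L_j}\sqcup C_2$, and let $s_j<t_j$
be the two lowest elements of $C_{L_j}$. Then
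$$
	\tau_j=\frac2{L_j+2},\qquad p_3(s_j,t_j)=\binom{L_j+2}{2}^{-1}>0.
$$
Choosing $L_0,\ldots,L_4$ large in succession gives (C1) and (C3).

Each $\ell_h$ is now a rational number in $[0,1]$. If $\ell_h=1$, append the
chain $w_h<w_h'$. If $\ell_h=0$, append the chain $w_h'<w_h$. Otherwise,
append $G\oplus w_h'$, where $G$ is given by Lemma \ref{lem:cf} and has a
maximal element $w_h$ that comes last with probability $\ell_h$. In each case
$p_1(w_h,w_h')=\ell_h$. All summands have width two, and so does their
ordinal sum.
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

It remains to recover a solution from an arbitrary counterexample to
$q_\lambda\ge0$. Such a poset satisfies the conditions of Definition
\ref{defn:cond} only approximately, and it need not be an ordinal sum.

\begin{prop}
\label{prop:sound}
If $q_\lambda(\mathbf p)<0$ for some marked poset $P$, then $\Sigma_\lambda$
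is solvable.
\end{prop}

\begin{proof}
Let $\eta\ge0$ be the square root of the sum in \eqref{eq:q}. As
$p_1(w_h,w_h')\ge0$, we have $\ell_h\ge-\eta$ for every $h$. That is,
(C1)--(C4) hold up to an additive error $\eta$.

\medskip
\emph{Step 1: the error is small.}
By assumption and Lemma \ref{lem:pair}(c), we have
$\eta^2<p_3(s_4,t_4)\le\tau_4^2$, so $\eta<\tau_4$. Suppose that
$\eta<\tau_{j+1}$ for some $0\le j\le3$. Then (C1) and Lemma
\ref{lem:pair}(c) give
$$
	2\tau_{j+1}\le\tau_j^2+\eta<\tau_j^2+\tau_{j+1}.
$$
Hence $\eta<\tau_{j+1}<\tau_j^2\le\tau_j$. Write $\tau=\tau_0$. Downward
induction on $j$ and the first part of (C1) yield
\begin{equation}
\label{eq:small}
	0\le\eta<\tau^{16},\qquad0<\tau\le\frac{1+\eta}{200}\le\frac1{100}.
\end{equation}

\medskip
\emph{Step 2: the poset splits with high probability.}
By \eqref{eq:small}, the first five probabilities in (C3) are at least
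$\tau/2$, and the last three are less than $\tau/2$. By (C2), we also have
$p_1(v_{i-1},u_i)\ge1-\eta>\eta\ge p_1(u_i,v_{i-1})$. Lemma \ref{lem:pair}(a)
shows that the relations
\begin{equation}
\label{eq:chain}
	v_0<u_1<x_1<y_1<v_1<u_2<\cdots<v_r<u_{r+1}
\end{equation}
hold in $P$. Applying Lemma \ref{lem:pair}(b) three times gives
$\EE[f(v_i)-f(u_i)]\le6/\tau$.

Put $\mathcal G_i=\mathcal G(u_i,v_i)$ and $\delta=\tau^6$. Lemma
\ref{lem:split} with $L=\lceil\tau^{-8}\rceil$ yields
\begin{equation}
\label{eq:good}
	1-\PP[\mathcal G_i]\le6\tau^7+4\tau^8\le\delta.
\end{equation}

Now define
$$
	Q_i=\{z\in P:u_i<z<v_i\},\qquad n_i=|Q_i|.
$$
By \eqref{eq:chain}, the sets $Q_i$ are disjoint and $x_i,y_i\in Q_i$, so
$n_i\ge2$. On $\mathcal G_i$, the elements of $Q_i$ occupy consecutive
positions. Rearranging them according to any linear extension of $Q_i$ gives
another linear extension of $P$. Consequently, given $\mathcal G_i$, the
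order on $Q_i$ is a uniform linear extension of $Q_i$. For the same reason,
given $\mathcal G_i\cap\mathcal G_{i+1}$, the orders on $Q_i$ and $Q_{i+1}$
are uniform and independent. By \eqref{eq:good}, these two conditionings
change the probability of any event by at most $\delta$ and $2\delta$,
respectively.

\medskip
\emph{Step 3: the marked pairs move freely.}
As $p_2(u_i,y_i)\ge\tau/2>\delta$, some linear extension of $Q_i$ has $y_i$
in second position. So $x_i$ is the only element of $Q_i$ below $y_i$.
Similarly, $p_2(x_i,v_i)>\delta$ shows that $y_i$ is the only element of
$Q_i$ above $x_i$. It follows that no other element of $Q_i$ is comparable to
$x_i$ or to $y_i$.

The positions of $x_i,y_i$ in a uniform linear extension of $Q_i$ therefore
form a uniformly random two-element subset, whatever the structure of the
rest of $Q_i$. By Step 2,
\begin{equation}
\label{eq:ab}
	\Big|\alpha_i-\frac1{n_i}\Big|\le\delta,\qquad
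	\Big|\beta_i-\frac1{n_i-1}\Big|\le\delta.
\end{equation}

By \eqref{eq:chain}, we have $f(x_{i+1})-f(y_i)=3$ exactly when
$y_i,v_i,u_{i+1},x_{i+1}$ are consecutive. The middle two are adjacent except
with probability at most $\eta$. Given $\mathcal G_i\cap\mathcal G_{i+1}$,
the other two adjacencies are independent, with probabilities $2/n_i$ and
$2/n_{i+1}$. Hence
\begin{equation}
\label{eq:g}
	\Big|\gamma_i-\frac1{n_in_{i+1}}\Big|\le\frac{2\delta+\eta}4\le\delta.
\end{equation}

\medskip
\emph{Step 4: the equations hold exactly.}
By \eqref{eq:ab}, we have $1/n_j\ge\tau/4-\delta\ge\tau/8$ for every $j$.
Consider an equation of $\Sigma_\lambda$ with left side $n_j$. Let $R$ be the
positive integer obtained by evaluating its right side at
$n_1,\ldots,n_r$. Then (C4), \eqref{eq:ab}, and \eqref{eq:g} give
$$
	\Big|\frac1{n_j}-\frac1R\Big|\le2\delta+\eta\le3\tau^6
	<\frac{\tau^2}{128}\le\frac1{n_j(n_j+1)}.
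$$
Every unit fraction other than $1/n_j$ lies at distance at least
$1/(n_j(n_j+1))$ from $1/n_j$. Thus $R=n_j$, and $n_1,\ldots,n_r$ solve
$\Sigma_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undec}]
By Propositions \ref{prop:complete} and \ref{prop:sound}, the following are
equivalent: $\Sigma_\lambda$ is unsolvable; $q_\lambda$ is valid; $q_\lambda$
is nonnegative on the profiles of posets of width two. The polynomial
$q_\lambda$ is computable from $\lambda$, and $m$ does not depend on
$\lambda$. The conclusion follows from Lemma \ref{lem:normal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:undec}]
(a) The coefficients of $q_\lambda$ are polynomials in $1/\lambda$. If the
cone were semialgebraic, the real numbers $\lambda\ge2$ for which $q_\lambda$
is valid would form a finite union of points and intervals. The integers
$\lambda\ge2$ in this set would form a finite or cofinite set, which is
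computable. This is a contradiction. If the closure of the set of profiles
were semialgebraic, the Tarski-Seidenberg theorem would show that the cone is
semialgebraic too.

(b) Such a bound would allow us to decide validity by a finite search.

(c) An invalid polynomial is refuted by a finite computation. Thus ZFC, if
consistent, proves validity only for valid polynomials. If it did so for all
of them, we could decide validity by searching simultaneously for a proof and
for a counterexample.

(d) The polynomial $q_\lambda+p_3(s_4,t_4)$ is a sum of squares, so it is
valid. By Propositions \ref{prop:complete} and \ref{prop:sound}, it vanishes
on some profile with $p_3(s_4,t_4)>0$ if and only if $\Sigma_\lambda$ is
solvable.
\end{proof}

\end{document}
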